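\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rpk}{\mathbb{RP}^2}
\newcommand{\cpk}{\mathbb{CP}^2}
\newcommand{\cpkk}{\overline{\mathbb{CP}^2}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Exotic $3\rpk$'s and Klein bottles in the 4-sphere]{Exotic $3\rpk$'s and indecomposable exotic Klein bottles in the 4-sphere}
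\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many topologically standard copies of $3\rpk$ in $S^4$ whose double branched covers are pairwise non-diffeomorphic. We also find, for every $n\geq 2$, infinitely many topologically standard copies of $n\rpk$ which are not smoothly connected sums of surfaces of smaller genus.
\end{abstract}

\maketitle

\section{Introduction}

Complex conjugation on $\cpk$ or $\cpkk$ has quotient $S^4$, and the branch set is a projective plane of normal Euler number $-2$ or $2$, respectively. Connected sums of these two planes are the \emph{standard} embeddings of $n\rpk$. A smooth surface in $S^4$ is \emph{exotic} if it is isotopic to a standard one topologically but not smoothly. It is \emph{indecomposable} if, whenever it is written as a smooth connected sum $F_1\# F_2$, one of the $F_i$ is a (possibly knotted) sphere. The double branched cover $X$ along a surface $F$ of Euler number $e$ has $\chi(X)=4-\chi(F)$ and $\sigma(X)=-e/2$.

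The first exotic surfaces, with $n=10$, are due to S.~Finashin, M.~Kreck and O.~Viro \cite{FKV}. Examples with $n=6$ were given by Finashin \cite{F}, and with $6\le n\le 9$ by A.~Havens \cite{Havens}. G.~Mati\'c, F.~\"Ozt\"urk, J.~Reyes, A.~Stipsicz and G.~Urz\'ua \cite{MORSU} reached $n=5$, with a single example of Euler number $6$. In all these works the double branched cover is an exotic rational surface with nonzero Seiberg--Witten invariant. As far as we know, $n=5$ was the smallest genus of such an example, and also of an indecomposable exotic $n\rpk$ with $n\geq2$. Our first result lowers the genus to three and gives an infinite family.

\begin{thm}\label{thm:main}
There are infinitely many smooth embeddings $3\rpk\hookrightarrow S^4$ of Euler number $2$, with complements of fundamental group $\ZZ_2$, whose double branched covers are pairwise non-diffeomorphic manifolds homeomorphic to $\cpk\#2\cpkk$. These embeddings are indecomposable.
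\end{thm}

By a theorem of A.~Conway, P.~Orson and M.~Powell \cite[Theorem~A]{COP}, a locally flat $n\rpk\subset S^4$ with group $\ZZ_2$ and $|e|<2n$ is topologically standard. So the surfaces of Theorem~\ref{thm:main} can be taken to be exotic. Adding standard planes, we obtain the following.

\begin{cor}\label{cor:all}
For every $n\geq3$ there are infinitely many exotic copies of $n\rpk$ in $S^4$ with Euler number $2n-4$ and pairwise non-diffeomorphic double branched covers.
\end{cor}

In particular the single example of \cite{MORSU} is replaced by infinitely many of the same genus and Euler number.

Exotic surfaces of a different kind exist in every genus. J.~Miyazawa \cite{Miy} used real Seiberg--Witten theory to find exotic projective planes, with standard double branched covers \cite{HKM}. His method was extended in \cite{Bar,BM,JT}, and an exotic 2-sphere has recently been announced \cite{OAI}. Miyazawa's planes, and their sums with standard planes, are connected sums of a standard surface with a knotted sphere. It is asked in \cite{MORSU} whether some exotic $\rpk$ is not of this form. (The irreducible plane of \cite{HKMN} is topologically knotted.) Our second result answers the corresponding question for every $n\geq 2$.

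\begin{thm}\label{thm:klein}
For every $n\geq2$ there are infinitely many pairwise smoothly non-isotopic, indecomposable, exotic copies of $n\rpk$ in $S^4$ with Euler number $2n$. In particular, there are infinitely many indecomposable exotic Klein bottles.
\end{thm}

We do not settle the case $n=1$, nor do we know whether Theorem~\ref{thm:main} has an analogue in genus two.

\begin{question}
Is there an exotic Klein bottle of Euler number $0$ whose double branched cover has nonzero small-perturbation Seiberg--Witten invariant?
\end{question}

Exotic symplectic copies of $\cpk\#\cpkk$ have just been announced \cite{Pencils}, but we do not know whether they carry suitable involutions.

For Theorem~\ref{thm:main} we put an involution on a variant of the exotic $\cpk\#2\cpkk$ of A.~Akhmedov and B.~D.~Park \cite{AP}; see also \cite{BK}. The braided torus in Section~\ref{sec:construction} and the commutator argument for simple connectivity are their ideas, and the passage to an infinite family follows \cite{FPS}. What is new is the involution, the identification of its quotient, and the group of the branch set. For Theorem~\ref{thm:klein} we insert Miyazawa's roll-spun knot along nonseparating curves, by a version of rim surgery \cite{FS}. The point is that this changes his invariant for only half of the relevant spin$^c$ structures.

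The manifolds are built in Section~\ref{sec:construction}, the group is computed in Section~\ref{sec:group}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:all} are proved in Section~\ref{sec:SW}. Section~\ref{sec:real}, which is independent of the others, proves Theorem~\ref{thm:klein}.

\section{Construction of the exotic four-manifolds}\label{sec:construction}

All four-manifolds below carry an orientation-preserving involution $c$ with two-dimensional fixed set. Fixed points are called \emph{real}, and an invariant oriented surface $\Sigma$ is \emph{real} if $c$ reverses its orientation. We write $N(\cdot)$ for an invariant tubular neighborhood. For connected real surfaces with real points we use two facts.
\begin{itemize}
\item The normal bundle of $\Sigma$, with its antilinear involution, is determined by its degree and by the set of real circles over which its real part is nonorientable. The number of such circles has the parity of the degree \cite[Section~4]{BHH}. Two real surfaces of square zero can be summed equivariantly when these data match.
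\item $N(\Sigma)/c$ is a regular neighborhood of the surface with boundary $\Sigma/c$, and hence of a spine of $\Sigma/c$.
\end{itemize}
Recall also that blowing up a real point does not change the quotient manifold.

Let $\zeta=e^{\pi i/3}$, let $T=\CC/\ZZ[\zeta]$, and put
\[
M=(T\times\RR)/\big((z,t)\sim(\zeta z,t+1)\big),\qquad \tau(z,t)=(\bar z,-t).
\]
The fixed set of $\tau$ meets the fibers $t=0,\frac12,1$ of $T\times[0,1]$ in the closed lines through the origin with directions $1$, $1+\zeta$, $\zeta$. Call the first line $C$. Let $T^\circ$ be $T$ minus a small open disk about $0$. Since $(1,1+\zeta)$ and $(1,\zeta)$ are bases of $\ZZ[\zeta]$,
\begin{equation}\label{eq:arcs}
\text{$C$ together with either of the other two lines cuts $T^\circ$ into a disk.}
\end{equation}
The quotient $M/\tau$ is a union of two solid tori along the fiber $t=\frac14$. Their meridians are orthogonal to the fixed lines, so they are $2\zeta-1$ and $\zeta-1$. These form a basis, hence $M/\tau=S^3$.

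Let $\ell=\{z=0\}\subset M$. Then $M-N(\ell)$ is the exterior of a trefoil, whose meridian $y\subset\partial N(\ell)$ runs once along $\ell$. Let $\beta$ be a closed line of direction $\zeta-1$ in the fiber $t=\frac12$, missing the origin. The fiber $T^\circ$ is a plumbing of two Hopf bands, and $\beta$ is isotopic to the core of one of them. So $\beta$ is unknotted in $S^3$, and its fiber framing is $\pm1$ relative to its Seifert framing. For $k\in\ZZ$ let $M_k$ be the result of $1/k$-surgery on $\beta$, and let $M_\infty$ be the result of $0$-surgery. Then:
\begin{itemize}
\item for $k\in\ZZ$, $H_1(M_k)=\ZZ$ and $M_k-N(\ell)$ is the exterior of a knot in $S^3$ with meridian $y$;
\item $M_0=M$, and $M_\infty$ is a torus bundle obtained from $M$ by changing the monodromy by a Dehn twist along $\beta$.
\end{itemize}
As $\tau$ acts on $\beta$ by a reflection, it extends to $M_k$, and $M_k/\tau=S^3$ by the Montesinos trick \cite{Mon}. For $k\in\ZZ$ the branch link has two components, because $H_1(M_k;\ZZ_2)=\ZZ_2$.

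Choose an odd degree one function $\theta(t)\in\RR/\ZZ$ which is $0$ near $t=0$ and $\frac12$ near $t=\frac12$. It extends to $M_k$, constantly on the surgery region. Our building blocks are
\begin{align*}
Z_k&=\RR/\ZZ\times M_k, & c(s,p)&=(s+\theta(p),\tau p),\\
Z'&=(\RR\times M)/\big((s,z,t)\sim(s+1,-z,t)\big), & c(s,p)&=(s,\tau p).
\end{align*}
Each contains two real tori of square zero meeting at one real point: the section $S=\{z=0\}$ and the fiber $T=\{s=t=0\}$. The fiber has one real circle. The section has one real circle in $Z_k$ and two in $Z'$. The torus bundles $Z_0,Z_\infty,Z'$ are symplectic, with form $ds\wedge dt$ plus the area form of the fiber.

\begin{lem}\label{lem:blocks}
For $k\in\ZZ$, surgery on $Z_k/c$ along the core of the M\"obius band $S/c$ gives $S^4$, with either framing. Moreover $Z'/c=S^1\times S^3$, where the core of the annulus $S/c$ generates $\pi_1$ and the core of $T/c$ is nullhomotopic.
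\end{lem}

\begin{proof}
Let $\widetilde M\to M_k$ be the double cover on which $\theta$ lifts to $\tilde\theta\in\RR/2\ZZ$. Let $\varrho$ be its deck transformation and $\tilde\tau$ the lift of $\tau$ with $\tilde\theta\tilde\tau=-\tilde\theta$. The double covering
\[
\RR/\ZZ\times\widetilde M\to Z_k,\qquad (u,\tilde p)\mapsto(u-\tilde\theta(\tilde p)/2,\,p)
\]
intertwines $1\times\tilde\tau$ with $c$, and its deck transformation is $(u,\tilde p)\mapsto(u+\frac12,\varrho\tilde p)$. So $Z_k/c$ is the mapping torus of $\varrho$ on $\widetilde M/\tilde\tau$. This three-manifold is the double cover of $M_k/\tau=S^3$ branched along one component $J$ of the branch link, the one with $\theta=\frac12$. The core of $S/c$ is the orbit of a fixed point of $\varrho$. By Zeeman \cite{Z} its exterior is the exterior of the 2-twist spin of $J$. The two surgeries therefore give $S^4$ and the Gluck twist on this 2-knot, and the latter is $S^4$ by Gordon \cite{Gor}.

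The quotient $Z'/c$ is the mapping torus of an orientation-preserving diffeomorphism of $M/\tau=S^3$. The core of $S/c$ is a section of it, and $T/c$ lies in a fiber.
\end{proof}

Let $P$ be the equivariant sum of $Z_0$ along $S$ with $Z'$ along $T$, matching the points $S\cap T$. The fiber of $Z_0$ and the section of $Z'$ join to a real genus two surface $\Sigma_P$ of square zero. The pair $(P,\Sigma_P)$ is symplectic \cite{Gom}. For $Z=Z_0$ or $Z'$ put $Z^\circ=Z-N(S\cup T)$. This is a $T^\circ$-bundle over the punctured section. Its boundary consists of a circle bundle $\partial_hZ^\circ$ over the punctured section and a piece $\partial_vZ^\circ=T^\circ\times S^1$, which meet along a \emph{corner} torus. We have
\[
W:=P-N(\Sigma_P)=Z_0^\circ\cup_{\partial_hZ_0^\circ=\partial_vZ'^\circ}Z'^\circ,\qquad
\partial W=\partial_vZ_0^\circ\cup\partial_hZ'^\circ .
\]

For the second summand, put $w=s+it$ and take a small disk $D=\{|w|\le r\}$ on which $\theta=0$. On $L=T\times D\subset Z_k$ we have $c(z,w)=(\bar z,\bar w)$. Choose a function $h\colon T\to S^1$ of $\im z$ which has degree one in the direction $\zeta$, equals $1$ near $C$, and satisfies $h(\bar z)=\overline{h(z)}$. For small $\epsilon>0$ the braided torus
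\[
T'=\{w^2=\epsilon^2h(z)\}\subset L
\]
is real, with two real circles $C\times\{\pm\epsilon\}$. It meets $S$ at $p=(0,-\epsilon)$ and $q=(0,\epsilon)$. Blow up $p$, and smooth $q$ by the equation
\begin{equation}\label{eq:smooth}
z(w-\epsilon)=\eta\,\phi(|z|)\,\phi(|w-\epsilon|).
\end{equation}
Here $\phi$ is a non-increasing cutoff function with small support and $\eta>0$ is very small. We get a real genus two surface $\Sigma_B$ in $B_k=Z_k\#\cpkk$. Its class is $[S]+2[T]-2[E]$, where $E$ is the exceptional sphere, so it has square zero. It is symplectic for $k=0,\infty$. Over $T-\{0\}$, its part in $L$ is still an unbranched double cover.

The neck at $q$ splits $\Sigma_B$ into an $S$-half and a $T'$-half. Identify these equivariantly with the halves of $\Sigma_P$ lying in $Z_0$ and in $Z'$, respectively. This is possible because corresponding halves come from tori with the same number of real circles, punctured at a real point. If needed, the elliptic involution of one half makes the identifications agree on the common boundary.

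Each of $\Sigma_P,\Sigma_B$ has two real circles, one of which misses the neck. Over that circle the real normal bundle is nonorientable: in $P$ because of the monodromy $z\mapsto-z$ of $Z'$, and in $B_k$ because the circle passes through $p$. By parity the same holds over the other circle. Hence we can form the equivariant sum
\[
X_k=P\,\#_{\Sigma_P=\Sigma_B}\,B_k ,
\]
using the same gluing for all $k$. We may rotate the normal circles over the $S$-half by any power of $e^{2\pi i\theta}$ without losing equivariance. We use this freedom to arrange that
\begin{equation}\label{eq:y}
\text{the loop $\{\tfrac12\}\times y$ is homotopic in $\partial_vZ_0^\circ$ to a loop in a fiber $T^\circ$.}
\end{equation}
Note that $\chi(X_k)=5$ and $\sigma(X_k)=-1$, and that $X_0$ and $X_\infty$ are symplectic \cite{Gom}.

\begin{prop}\label{prop:quot}
For $k\in\ZZ$ the quotient $X_k/c$ is diffeomorphic to $S^4$.
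\end{prop}

\begin{proof}
By Lemma~\ref{lem:blocks}, $(Z'-N(T))/c\cong(S^2\times D^2)\#(S^1\times S^3)$. Thus $P/c$ is the connected sum of $S^1\times S^3$ with a surgery on $Z_0/c$ along the core of $S/c$. By the same lemma, $P/c\cong S^1\times S^3$.

The surface $\Sigma_P/c$ has a spine consisting of two circles joined by an arc. The circle $\alpha$ coming from $Z_0$ is nullhomotopic in $P/c$, and the circle $\alpha'$ coming from $Z'$ generates $\pi_1$. Homotopic embeddings of a graph in a four-manifold are isotopic. Therefore
\[
W/c\cong(S^2\times D^2)\,\natural\,(S^1\times B^3),
\]
compatibly with the splitting $N(\Sigma_P)/c=N(\alpha)\natural N(\alpha')$.

It follows that $X_k/c$ is obtained from $B_k/c=Z_k/c$ by surgery on $\alpha$, together with removing and regluing $N(\alpha')=S^1\times B^3$. The second operation does not change the manifold \cite{LP}. In $Z_k/c$ the circle $\alpha$ is homotopic to the core of $S/c$, so Lemma~\ref{lem:blocks} finishes the proof.
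\end{proof}

We denote the branch set by $F_k\subset S^4$.

\section{Fundamental group calculation}\label{sec:group}

Fix $k\in\ZZ$ and write $X=X_k$. Let $F$ denote both the real locus and the branch set, and put $G=\pi_1((X-F)/c)$. Elements of $G$ are represented by paths in $X-F$ from a base point $o$ to $o$ or to $c(o)$. The quotient of $G$ by the squares of all meridians contains $\pi_1(X)$ with index two. The plan is to show that the square of a meridian generates a normal subgroup of a large enough part of $G$, and then to compute modulo this subgroup.

Let $\widetilde L$ be the blow-up of $L$. Put $\Omega=(\widetilde L-N(\Sigma_B)-F)/c$, and let $\Gamma\le G$ be the image of $\pi_1(\Omega)$. Note that $\Omega$ contains $(\partial_hZ'^\circ-F)/c$. Take $o=(z_0,ir)$, where $\re z_0<0<\im z_0$ and $z_0$ is close to $0$ but outside the support of \eqref{eq:smooth}. We use the following elements.
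\begin{itemize}
\item $a$ and $b$ are loops in $(T-\{0\})\times\{ir\}$. The loop $a$ is parallel to $C$. The loop $b$ runs from $z_0$ to $\bar z_0$ in $T-C$ and returns along the short vertical segment.
\item $d$ is the loop $\{z_0\}\times\partial D$.
\item $m_-,m_0,m_+$ are meridians of $F$. They run in $\{z_0\}\times D$ from $ir$ to $-ir$, crossing the real axis once: to the left of $-\epsilon$, between $\pm\epsilon$, and to the right of $\epsilon$, respectively. They then follow the vertical segment from $z_0$ to $\bar z_0$.
\item $x$ is the $s$-circle through $o$.
\end{itemize}
Put $m=m_+$ and $\nu=m^2$.

\begin{lem}\label{lem:local}
The group $\Gamma$ is generated by $a,b,m$, and $d=\nu^{\pm1}$. The subgroup $\gen\nu$ is normal in $\Gamma$, and is generated by the square of any meridian of $F$ in $\Omega$. The element $x$ commutes with $a$ and $b$, and $x^{-1}mx=m^{-1}$.
\end{lem}

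\begin{proof}
For small $\delta>0$ the set $Q=\{0<\im z<\delta,\ \im w>0\}$ misses $F$. It also misses $\Sigma_B$, since a product of two numbers in the upper half plane is never a nonnegative real. Its fundamental group is generated by $a$. We transport meridians along paths in $F-\Sigma_B$ by pushing these paths into $Q$. The meridian which passes through the quadrants $(+,+),(+,-),(-,-)$ of the normal plane $(\im z,\im w)$ is preserved as long as the path avoids $E$.

Let $m_0'$ be such a meridian at a point with $|w|<\epsilon$ and $z>0$ small, based by a short path in $Q$. It is conjugate to $m_0$ by $a^{\pm1}$. The real line $w-\epsilon=-z$ passes through $q$ and misses the curve \eqref{eq:smooth}, so $m_0'=m_+$. The proper transform of the real line $w+\epsilon=z$ also misses $\Sigma_B$, but crosses $E$. In the blow-up chart $z=\lambda(w+\epsilon)$, the normal orientations given by $(\im z,\im w)$ and $(\im\lambda,\im w)$ differ by the sign of $w+\epsilon$. So the orientation of the meridian is reversed at the crossing, and $m_0'=m_-^{-1}$. Thus
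\[
m_-=m^{-1},\qquad m_0\in\gen{a,m},\qquad d^{\pm1}=m_+m_-^{-1}=\nu .
\]
Every meridian in $\Omega$ is conjugate in $\Gamma$ to one of $m_\pm,m_0$ or its inverse, and hence to $m^{\pm1}$.

To find generators of $\Gamma$ we may delete the codimension two set $\{z=0\}$, including $E$. What remains of $\widetilde L-\Sigma_B$ is a bundle of twice punctured disks over $T-\{0\}$. After removing $F$ and dividing by $c$, the part over $C-\{0\}$ is a connected two-sided wall, which $m$ crosses once. The complement of the wall is a bundle over the M\"obius band $(T-C)/c$. Its fiber group is generated by $m_-m_0^{-1}$ and $m_0m_+^{-1}$. The element $g=bm^{-1}$ is represented by a path from $o$ to $c(o)$ in $(T-C)\times\partial D$, and it projects to the core of the M\"obius band. Hence $\Gamma=\gen{g,m_-,m_0,m_+}=\gen{a,b,m}$.

Now $a$ commutes with $d$, and $g$ inverts $d$ because $c$ reverses $\partial D$. So $\gen\nu=\gen d$ is normal in $\Gamma$, and the claim about squares of meridians follows.

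Finally, $(T-\{0\})\times\{t=r\}$ contains $a,b,x$ and misses $F$ and $\Sigma_B$, so $x$ commutes with $a$ and $b$. The real $s$-circle joins the right side of $D$ to the left side outside $D$. Transport along it shows that $x$ conjugates $m_+$ to $m_-=m^{-1}$.
\end{proof}

Let $\cN\le G$ be the normalizer of $\gen\nu$. By Lemma~\ref{lem:local}, $\cN$ contains $\Gamma$ and $x$, and
\begin{equation}\label{eq:central}
\text{$x$ centralizes $\Gamma$ in $\cN/\gen\nu$.}
\end{equation}
We base $W$ at a point of the corner, joined to $o$ by a path in $\Omega$.

\begin{lem}\label{lem:normal}
The image of $\pi_1((W-F)/c)$ lies in $\cN$, and the square of every meridian of $F$ in $W$ generates $\gen\nu$.
\end{lem}

\begin{proof}
Let $Z$ be $Z'$ or $Z_0$. We show that if both assertions hold for $\partial_hZ^\circ$, then they hold for $Z^\circ$. This suffices: they hold for $\partial_hZ'^\circ$ by Lemma~\ref{lem:local}, and $\partial_hZ_0^\circ\subset Z'^\circ$.

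Call a path in $Z^\circ-F$ with ends on $\partial_hZ^\circ$ \emph{good} if closing it up in $(\partial_hZ^\circ-F)/c$ gives an element of $\cN$. A push-off of an arc in $F$ with ends on $\partial_hZ^\circ$ is good. Indeed, it conjugates one meridian in $\partial_hZ^\circ$ to another, and the squares of both generate $\gen\nu$.

A non-real fiber $T^\circ$ can be moved through non-real fibers towards the real fibers on either side of it. In $Z'$ these are at $t=0$ and $t=\frac12$ (up to applying $c$), and in $Z_0$ they are at $t=0$ and $t=1$. So the two corresponding arcs of \eqref{eq:arcs} are good. They cut the fiber into a disk, so every path in a non-real fiber with ends on its boundary is good.

Now take any path with ends on $\partial_hZ^\circ$, and make it transverse to the union of the real fibers. A real fiber minus $F$ is connected, so each crossing can be dragged to $\partial_hZ^\circ$. Each of the resulting subpaths lies over non-real points. It is therefore homotopic to a product of paths in $\partial_hZ^\circ-F$ and a path in a non-real fiber. So all paths are good. The second assertion follows, since every component of $F\cap Z^\circ$ meets $\partial_hZ^\circ$.
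\end{proof}

By Lemma~\ref{lem:normal} we have a homomorphism $\psi\colon\pi_1(W)\to\cN/\gen\nu$.

\begin{lem}\label{lem:kill}
The map $\psi$ is trivial on the fiber group $\pi_1(T^\circ)$ of $Z_0^\circ$, and $\nu=1$.
\end{lem}

\begin{proof}
Let $x_1$ be a loop parallel to $C$ in the fiber of $Z_0^\circ$. We first show that $\psi(x_1)$ is the class of $x^{\pm1}$. Push $x$ towards $S$ until it lies in $\partial N(\Sigma_B)=\partial W$. By \eqref{eq:central}, changes of base path within $\Omega$ do not affect its class.

Both $x$ and $x_1$ now lie in the circle bundle $A$ over the annulus obtained from the $S$-half by deleting its real arc. We have $\pi_1(A)=\ZZ^2$, and both loops project to a core of the annulus. Each is homotopic in $A$ to its image under $c$. For $x$ this holds because $c$ commutes with the $s$-action, and for $x_1$ because $c$ is a product map on $T^\circ\times S^1$. Since $c$ reverses the circle fiber, an oriented core has only one lift with this property. This proves the claim.

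Let $H\le\pi_1(W)$ be the preimage of the centralizer of $\psi(x_1)$. By \eqref{eq:central}, $H$ contains the group of $\partial_hZ'^\circ$, and in particular that of the corner. The monodromy of $Z_0^\circ$ in the $s$-direction is trivial, so $H$ also contains a loop in $\partial_hZ_0^\circ=\partial_vZ'^\circ$ in that direction. Up to the corner group, this is a loop $x_2$ parallel to $C$ in the fiber of $Z'^\circ$. Conjugating $x_2$ by a loop in $\partial_hZ'^\circ$ in the $t$-direction rotates it by $\zeta$. By \eqref{eq:arcs}, $x_2$, this conjugate and the boundary loop generate the fiber group of $Z'^\circ$. Hence $H$ contains the whole group of $\partial_vZ'^\circ=\partial_hZ_0^\circ$.

In the same way, the fiber group of $Z_0^\circ$ is generated by $x_1$, the boundary loop, and a conjugate of $x_1$ by a loop in $\partial_hZ_0^\circ$. The last two loops lie in $H$. So the image of this group under $\psi$ is abelian, and $\psi$ factors on it through $H_1(T)=\ZZ[\zeta]$. The kernel is invariant under $\zeta$ and contains $\zeta-1$, which is a unit. Hence the kernel is everything.

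In particular $x\in\gen\nu$, so $x$ commutes with $m$. But $x$ inverts $m$ by Lemma~\ref{lem:local}, and so $\nu=m^2=1$.
\end{proof}

\begin{prop}\label{prop:group}
The manifold $X_k$ is simply connected, and $\pi_1(S^4-F_k)=\ZZ_2$. The surface $F_k$ is a copy of $3\rpk$ with Euler number $2$.
\end{prop}

\begin{proof}
Every component of $F$ meets $\widetilde L$. So by Lemma~\ref{lem:kill} all meridians have trivial square, and $\pi_1(X)$ has index two in $G$.

Since $d=1$, the map $\pi_1(Z_k-L-S)\to\pi_1(X)$ factors through
\[
\pi_1(Z_k-S)=\ZZ\times\pi_1(M_k-\ell).
\]
This group is normally generated by $x$ and $y$. Both are trivial in $\pi_1(X)$, by Lemma~\ref{lem:kill} and \eqref{eq:y}. The generators $a,b,m$ of $\Gamma$ lie over the outer boundary of $L$, so $\pi_1(\widetilde L-\Sigma_B)$ also has trivial image. Thus $\pi_1(B_k-\Sigma_B)$ has trivial image in $\pi_1(X)$, and so does $\pi_1(\partial_hZ'^\circ)$.

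Killing the group of $\partial_hZ^\circ$ makes the fiber group of $Z^\circ$ abelian and makes $\zeta$ act trivially on it. As $\zeta-1$ is a unit, this kills all of $\pi_1(Z^\circ)$. Applying this first to $Z'$ and then to $Z_0$ gives $\pi_1(X)=1$ and $G=\ZZ_2$.

By Proposition~\ref{prop:quot}, $G=\pi_1(S^4-F_k)$, so $F_k$ is connected and nonorientable. Finally $\chi(F_k)=4-5=-1$ and $e(F_k)=-2\sigma(X_k)=2$.
\end{proof}

By Freedman's classification \cite{FQ}, each $X_k$ with $k\in\ZZ$ is homeomorphic to $\cpk\#2\cpkk$.

\section{Seiberg--Witten calculation}\label{sec:SW}

Let $X$ be simply connected with $b_2^+=1$. A characteristic class of expected dimension zero has one Seiberg--Witten invariant for each of the two chambers, and the two values differ by $\pm1$. Let $\|X\|$ be the largest absolute value of all these invariants. It is finite, since for a fixed metric and perturbation only finitely many such classes carry solutions. It is a diffeomorphism invariant, and it is at most $1$ for $\cpk\#j\cpkk$.

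\begin{thm}\label{thm:SW}
There is a constant $C_0$ such that $\|X_k\|\geq|k|-C_0$ for all $k\in\ZZ$. If $|k|>2C_0$, then $X_k$ is not a connected sum of two manifolds with $b_2>0$.
\end{thm}

\begin{proof}
The manifolds $X_k$ and $X_\infty$ are obtained from $X_0$ by surgery on the Lagrangian torus $\Lambda=\RR/\ZZ\times\beta$. Since $b_2^+(X_0)=1$ and $\Lambda^2=\omega\cdot\Lambda=0$, this torus is nullhomologous. So the first homology of its exterior is freely generated by its meridian. As $H_1(X_k)=0$ for all $k\in\ZZ$, the Seifert push-off of $\beta$ is nullhomologous in the exterior. Therefore $H_1(X_\infty)=\ZZ$ and $b_2^+(X_\infty)=2$.

Identify the groups $H^2(X_k)$, $k\in\ZZ$, through the exterior of $\Lambda$. For a characteristic class $\kappa$ with $\kappa^2=7$, let $f(\kappa)$ be the sum of the invariants of $X_\infty$ over all classes agreeing with $\kappa$ on the exterior. The surgery formula of Morgan, Mrowka and Szab\'o \cite{MMS}, in the form used in \cite{FPS}, says that
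\[
SW_{X_k}(\kappa)=SW_{X_0}(\kappa)+kf(\kappa)
\]
for corresponding chambers and orientations. With $C_0=\|X_0\|+1$ we get, in either chamber,
\begin{equation}\label{eq:MMS}
\big|\,|SW_{X_k}(\kappa)|-|kf(\kappa)|\,\big|\le C_0 .
\end{equation}

We use three results of Taubes \cite{T1,T2} on a closed symplectic four-manifold with $b_2^+>1$ and canonical class $K$.
\begin{enumerate}
\item $SW(K)=\pm1$.
\item No other basic class has the same pairing with $\omega$ as $K$.
\item For any basic class $\kappa$, the class $(K-\kappa)/2$ is dual to an embedded symplectic surface, each component of which is an exceptional sphere or has nonnegative square.
\end{enumerate}

The symplectic forms of $X_0$ and $X_\infty$ agree on the exterior of $\Lambda$, so their canonical classes $K_0$ and $K_\infty$ agree there. The other classes contributing to $f(K_0)$ differ from $K_\infty$ by multiples of the core torus of the surgery, which is Lagrangian. By (1) and (2), $f(K_0)=\pm1$. Now \eqref{eq:MMS} gives the first assertion.

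Next we check that $X_\infty$ is minimal. By Usher's theorem \cite{U}, a symplectic sum along surfaces of positive genus is minimal provided that neither surface complement contains an exceptional sphere and neither surface is a section of an $S^2$-bundle. Torus bundles are aspherical, so $P$ is minimal. For the same reason every exceptional sphere in $B_\infty$ has class $\pm[E]$, and $E\cdot\Sigma_B=2$. Neither $P$ nor $B_\infty$ has the Euler characteristic of an $S^2$-bundle over a genus two surface. So $X_\infty$ is minimal.

Suppose that $|k|>2C_0$ and $X_k=X'\#X''$ with $b_2>0$ on both sides. One summand, say $X''$, is negative definite of rank at most two. Write $K_0=\kappa'+\kappa''$ accordingly. Then $(\kappa'')^2<0$, since $\kappa''$ is characteristic for a diagonal form. By the blow-up formula for negative definite summands \cite{KMT}, the class $K_1=\kappa'-\kappa''$ has the same invariant as $K_0$, up to sign. This invariant exceeds $C_0$ in absolute value, so $f(K_1)\neq0$ by \eqref{eq:MMS}. Hence $X_\infty$ has a basic class $\kappa$ with
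\[
(K_\infty-\kappa)^2=(K_0-K_1)^2<0.
\]
By (3), $X_\infty$ contains an exceptional sphere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}]
Choose an infinite set of integers $k>2C_0$ on which the numbers $\|X_k\|$ are distinct and greater than $1$. By Proposition~\ref{prop:group} the surfaces $F_k$ have the required topology, and their covers are pairwise non-diffeomorphic. A decomposition of $F_k$ into two surfaces other than spheres would split $X_k$ into two summands with $b_2>0$, contrary to Theorem~\ref{thm:SW}.

For the corollary, add $n-3$ standard planes of Euler number $2$ to $F_k$. The result is topologically standard by \cite[Theorem~A]{COP}, and its cover is $X_k\#(n-3)\cpkk$. The blow-up formula gives $\|X_k\#(n-3)\cpkk\|\geq\|X_k\|$, so infinitely many of these covers are distinct and nonstandard.
\end{proof}

\section{Indecomposable embeddings via real Seiberg--Witten theory}\label{sec:real}

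We first recall Miyazawa's invariant \cite{Miy}; see also \cite{Bar}. Let $X$ be a closed connected oriented four-manifold with an involution $c$ whose fixed set is a nonempty surface. Assume that $c$ has no $(-1)$-eigenvector in $H^1(X;\RR)$ or $H^+(X)$. A \emph{real} spin$^c$ structure is one equipped with an antilinear involutive lift of $c$ compatible with Clifford multiplication. Real spin$^c$ structures form a torsor over real line bundles, that is, complex line bundles with such a lift. If $X$ is simply connected and $c^*=-1$ on $H^2(X)$, then every spin$^c$ structure and every line bundle has a real structure, unique up to isomorphism.

Let $\fs$ be real with $c_1(\fs)^2=\sigma(X)$. The Seiberg--Witten map, restricted to real configurations in Coulomb gauge, has index zero. We write $D(X,\fs)$ for the absolute value of its degree. This is the signed count of real solutions, the reducible one included, modulo the identity component of the real gauge group. We need the following facts from \cite{Miy}.

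\begin{itemize}
\item[(R1)] If $X$ has an invariant metric of positive scalar curvature, then $D(X,\fs)=1$.
\item[(R2)] Let $Y_0$ be $S^3$, with $c$ the rotation about a circle, or $S^1\times S^2$, with $c$ the rotation of the second factor. Give it a real spin$^c$ structure with $c_1=0$. If the four real spin$^c$ manifolds $U_i\cup_{Y_0}V_j$, $i,j\in\{1,2\}$, satisfy the assumptions above, then
\[
D(U_1\cup V_1)\,D(U_2\cup V_2)=D(U_1\cup V_2)\,D(U_2\cup V_1).
\]
In particular $D$ is multiplicative under equivariant connected sums.
\item[(R3)] Let $K$ be the pretzel knot $P(-2,3,7)$, which has determinant one, and let $\mathcal K$ be its untwisted 1-roll spin. The double branched cover of $S^4$ along $\mathcal K$ is simply connected and has $D=3$.
\end{itemize}

Fact (R2) is the real form of Bauer's excision theorem \cite{Bau}, and is a case of Miyazawa's gluing theorem for relative invariants. Both necks have invariant metrics of positive scalar curvature and no anti-invariant cohomology in degrees $0$ and $1$. So the real equations on the neck have a single, nondegenerate solution, and the real Floer homotopy type is a sphere. The relative invariants are then maps between spheres, and the closed invariant is their smash product, whose degree is the product of the degrees.

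Write $(S^3,K)$ as the union of a trivial ball pair and a knotted one $(B^3,K^\circ)$, and identify the exterior of $K^\circ$ with the knot exterior $E_K$. The \emph{roll} $\rho$ is the diffeomorphism of $(B^3,K^\circ)$, supported in a collar of $\partial E_K$, which twists once in the direction of the longitude \cite{Lit}. Let $R$ be its mapping torus. The ambient manifold of $R$ is $S^1\times B^3$, and the boundary pair is $S^1\times(S^2,\text{two points})$. Capping $R$ with $D^2\times(S^2,\text{two points})$ gives $\mathcal K$. Capping it with $S^1\times(\text{trivial ball pair})$ gives $S^1\times(S^3,K)$, because on $(S^3,K)$ the roll is undone by rotating $N(K)$ along $K$.

Let $F\subset S^4$ be a topologically standard $n\rpk$ and $\gamma\subset F$ a two-sided simple closed curve. Identify a neighborhood of $\gamma$ with $S^1\times(\text{trivial ball pair})$, so that the push-off $\gamma'=S^1\times\{\mathrm{pt}\}$ is trivial in $\pi_1(S^4-F)=\ZZ_2$. Replacing this neighborhood by $R$ gives a new surface $F'\subset S^4$. The same operation on the equator of the unknotted sphere produces $\mathcal K$. The proof of the next lemma follows the strategy of Kim and Ruberman \cite{KR}.

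\begin{lem}\label{lem:top}
The surface $F'$ is topologically isotopic to $F$.
\end{lem}

\begin{proof}
Let $\mathcal E,\mathcal E'$ be the exteriors of $F,F'$. Removing the neighborhood of $\gamma$ does not change $\pi_1(\mathcal E)=\ZZ_2$. By the Seifert--van Kampen theorem, $\pi_1(\mathcal E')$ is the group of the exterior in $R$ modulo $\gamma'$ and the square of the meridian. This is $\pi_1(S^4-\mathcal K)$ modulo the square of the meridian, which is $\ZZ_2$ by (R3).

Take a degree one map $f\colon E_K\to S^1\times D^2$ which is a diffeomorphism on the collar supporting $\rho$. The roll of the trivial arc is isotopic to the identity rel boundary. So $f$ induces a map $\Phi\colon\mathcal E'\to\mathcal E$, which is $1\times f$ on a copy of $S^1\times E_K$ and a diffeomorphism elsewhere. Since $\det K=1$, the map $f$ is a homology equivalence of double covers. By the Mayer--Vietoris sequence so is $\Phi$. Hence $\Phi$ is a homotopy equivalence, and it is simple because $\mathrm{Wh}(\ZZ_2)=0$.

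With the framings inherited from $S^3$, $f$ is a normal map. Its normal invariant in $H^2(S^1\times D^2,\partial;\ZZ_2)=\ZZ_2$ is the Arf invariant of $K$, which vanishes as $\det K=1$. So $\Phi$ is normally bordant to the identity rel boundary. Topological surgery works for the group $\ZZ_2$ \cite[Chapter~11]{FQ}, and $L_5(\ZZ[\ZZ_2])=0$ \cite[Section~13A]{Wall}. Therefore $\Phi$ is homotopic rel boundary to a homeomorphism.

On the boundary $\Phi$ is a map of circle bundles, so we obtain an orientation-preserving homeomorphism $(S^4,F')\to(S^4,F)$. Every orientation-preserving homeomorphism of $S^4$ is isotopic to the identity.
\end{proof}

From now on let $e(F)=2n$. The double branched cover $X$ is then homeomorphic to $n\cpkk$, and $c^*=-1$ on $H^2(X)$. Fix a basis $e_1,\dots,e_n$ with $e_i\cdot e_j=-\delta_{ij}$. For $\varepsilon\in\{\pm1\}^n$ let $\fs_\varepsilon$ be the real spin$^c$ structure with $c_1=\sum\varepsilon_ie_i$, and put $D_F(\varepsilon)=D(X,\fs_\varepsilon)$.

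Let $u_i\in H^1(F;\ZZ_2)$ be the class $w_1$ of the real part of the line bundle with $c_1=e_i$. The non-real zeros of a generic equivariant section of a sum of two such bundles come in pairs. Hence $u_i\cdot u_j=\delta_{ij}$, and the $u_i$ form a basis. For $i\neq j$ the class dual to $u_i+u_j$ has square zero, so it is represented by a two-sided simple closed curve $\gamma$. This curve satisfies
\begin{equation}\label{eq:gamma}
u_l(\gamma)\neq0\iff l\in\{i,j\}.
\end{equation}

\begin{prop}\label{prop:rim}
Let $F'$ be obtained from $F$ by the operation above along $\gamma$. There is a sign $\delta=\pm1$ such that, under the natural identification of the second cohomology groups,
\[
D_{F'}(\varepsilon)=3^{(1+\delta\varepsilon_i\varepsilon_j)/2}\,D_F(\varepsilon).
\]
\end{prop}

\begin{proof}
Write the two covers as $X=U\cup V_0$ and $X'=U\cup V_K$. Here $V_0=S^1\times B^3$, and $V_K$ is the double branched cover of $R$, a homology $S^1\times B^3$. The collapse $V_K\to V_0$ identifies $H^2(X')$ with $H^2(X)$, and both groups inject into $H^2(U)$. Let $Y$ be the double branched cover of $K$, a homology sphere. Capping $V_K$ with a copy of $V_0$ gives $S^1\times Y$, with $c$ acting on the second factor.

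The neck $S^1\times S^2$ has exactly two real spin$^c$ structures with $c_1=0$. Indeed, real structures on the trivial line bundle are classified by the invariant part of $H^1(S^1\times S^2;\ZZ)$ modulo the image of $1+c^*$, which is $\ZZ_2$. They are distinguished by $w_1$ of the real part along a fixed circle.

Both structures extend over $S^1\times Y$. One extension, $\ft_+$, is pulled back from $Y$. The other, $\ft_-$, is its twist by the flat real line bundle with holonomy $-1$ around $S^1$. Let $\ft$ be the one that matches $\fs_\varepsilon$ on the neck. Apply (R2) to $X$ and $S^1\times Y$, and (R1) to $V_0\cup V_0=S^1\times S^3$. We obtain
\begin{equation}\label{eq:product}
D_{F'}(\varepsilon)=D_F(\varepsilon)\,D(S^1\times Y,\ft).
\end{equation}

We claim that $D(S^1\times Y,\ft_-)=1$. Use a product metric and no perturbation. In temporal gauge, a real solution is a gradient trajectory of the Chern--Simons--Dirac functional which closes up after a gauge transformation. The functional is gauge invariant because $Y$ is a homology sphere, so the trajectory is a constant $(A,\varphi)$. For $\ft_-$, closing up means that an element of the identity component of the real gauge group of $Y$ takes $(A,\varphi)$ to $(A,-\varphi)$. This element fixes $A$, so it is a constant $\pm1$. The constant $-1$ is not in the identity component, since real gauge transformations take values in $\{\pm1\}$ on the fixed set. Hence $\varphi=0$, and the reducible is the only solution. It is nondegenerate, because $-\partial_s^2+D_Y^2$ is strictly positive on antiperiodic spinors. This proves the claim.

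The derivation of \eqref{eq:product} applies equally to the equator of the unknotted sphere. By (R1) and (R3) it shows that one of the two structures on $S^1\times Y$ has $D=3$. So $D(S^1\times Y,\ft_+)=3$.

Changing the sign of $\varepsilon_l$ twists $\fs_\varepsilon$ by the line bundle with $c_1=\pm e_l$. This changes its restriction to the neck exactly when $u_l(\gamma)\neq0$. By \eqref{eq:gamma}, $\ft=\ft_+$ for one value of $\varepsilon_i\varepsilon_j$ and $\ft=\ft_-$ for the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
Start with the standard $n\rpk$ of Euler number $2n$. For this surface $D\equiv1$, by (R1) and (R2). Fix $N\geq1$. For $j=1,\dots,n-1$ in turn, choose a curve dual to $u_j+u_{j+1}$ on the current surface, and perform the operation along $N$ parallel copies of it, with parallel framings. The sign $\delta_j$ of Proposition~\ref{prop:rim} is the same for all $N$ copies. The final surface $F^{(N)}$ is topologically standard by Lemma~\ref{lem:top}, and
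\begin{equation}\label{eq:ising}
\log_3D_{F^{(N)}}(\varepsilon)=\frac N2\sum_{j=1}^{n-1}(1+\delta_j\varepsilon_j\varepsilon_{j+1}).
\end{equation}
The maximum of \eqref{eq:ising} is $N(n-1)$. So the surfaces $F^{(N)}$ are pairwise smoothly non-isotopic, and none of them is standard.

Suppose that $F^{(N)}=F_1\#F_2$, where neither summand is a sphere. Its cover is then an equivariant connected sum of two simply connected manifolds with $b_2>0$. The only classes of square $-1$ are the $\pm e_i$, and each of them lies in one summand. This gives a partition $\{1,\dots,n\}=I\sqcup J$ into nonempty sets. By multiplicativity, \eqref{eq:ising} is the sum of a function of $(\varepsilon_i)_{i\in I}$ and a function of $(\varepsilon_i)_{i\in J}$. But for some $j$ the indices $j$ and $j+1$ lie in different parts, and the monomial $\varepsilon_j\varepsilon_{j+1}$ occurs in \eqref{eq:ising} with nonzero coefficient. This contradicts the linear independence of the square-free monomials on $\{\pm1\}^n$. Hence $F^{(N)}$ is indecomposable.
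\end{proof}

\begin{rem}
For $n=1$ the two relevant spin$^c$ structures are conjugate, so they have the same value of $D$. The argument above therefore cannot separate an exotic projective plane from a sum of the standard plane with a knotted sphere.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} A.~Akhmedov and B.~D.~Park, \emph{Exotic smooth structures on small 4-manifolds with odd signatures}, Invent. Math. 181 (2010), 577--603.

\bibitem{BK} S.~Baldridge and P.~Kirk, \emph{A symplectic genus 2 surface in an exotic $\cpk\#2\cpkk$ with simply connected complement}, arXiv:2612.00541.

\bibitem{Bar} D.~Baraglia, \emph{Exotic embedded surfaces and involutions from Real Seiberg--Witten theory}, Internat. J. Math. 37 (2026), 2650028.

\bibitem{Bau} S.~Bauer, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: II}, Invent. Math. 155 (2004), 21--40.

\bibitem{BHH} I.~Biswas, J.~Huisman and J.~Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. 347 (2010), 201--233.

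\bibitem{BM} R.~Bohm and I.~Montague, \emph{Miyazawa invariants of satellite surfaces}, arXiv:2611.34846.

\bibitem{COP} A.~Conway, P.~Orson and M.~Powell, \emph{Unknotting nonorientable surfaces}, arXiv:2306.12305.

\bibitem{F} S.~Finashin, \emph{Exotic embeddings of $\#6\rpk$ in the 4-sphere}, arXiv:math/0703285.

\bibitem{FKV} S.~Finashin, M.~Kreck and O.~Viro, \emph{Non-diffeomorphic but homeomorphic knottings of surfaces in the 4-sphere}, Lecture Notes in Math. 1346, Springer, 1988, 157--198.

\bibitem{FPS} R.~Fintushel, B.~D.~Park and R.~Stern, \emph{Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. 7 (2007), 2103--2116.

\bibitem{FS} R.~Fintushel and R.~Stern, \emph{Surfaces in 4-manifolds}, Math. Res. Lett. 4 (1997), 907--914.

\bibitem{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Gom} R.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

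\bibitem{Gor} C.~McA.~Gordon, \emph{Knots in the 4-sphere}, Comment. Math. Helv. 51 (1976), 585--596.

\bibitem{Havens} A.~Havens, Ph.D. thesis, University of Massachusetts Amherst; see the account in \cite{MORSU}.

\bibitem{HKM} M.~Hughes, S.~Kim and M.~Miller, \emph{Branched covers of twist-roll spun knots}, arXiv:2402.11706.

\bibitem{HKMN} M.~Hughes, S.~Kim, M.~Miller and G.~Nahm, \emph{An irreducible real projective plane in the 4-sphere}, arXiv:2605.12921.

\bibitem{JT} W.~Jo and S.~Tagliente, \emph{Exotic involutions on irreducible 4-manifolds from Real Seiberg--Witten theory}, arXiv:2610.40802.

\bibitem{KR} H.~J.~Kim and D.~Ruberman, \emph{Topological triviality of smoothly knotted surfaces in 4-manifolds}, Trans. Amer. Math. Soc. 360 (2008), 5869--5881.

\bibitem{KMT} D.~Kotschick, J.~Morgan and C.~Taubes, \emph{Four-manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 119--124.

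\bibitem{LP} F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem{Lit} R.~Litherland, \emph{Deforming twist-spun knots}, Trans. Amer. Math. Soc. 250 (1979), 311--331.

\bibitem{MORSU} G.~Mati\'c, F.~\"Ozt\"urk, J.~Reyes, A.~Stipsicz and G.~Urz\'ua, \emph{An exotic $5\rpk$ in the 4-sphere}, arXiv:2312.03617.

\bibitem{Miy} J.~Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in 4-manifolds and exotic $P^2$-knots}, arXiv:2312.02041, to appear in Ann. of Math.

\bibitem{Mon} J.~Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Ann. of Math. Studies 84 (1975), 227--259.

\bibitem{MMS} J.~Morgan, T.~Mrowka and Z.~Szab\'o, \emph{Product formulas along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. 4 (1997), 915--929.

\bibitem{OAI} OpenAI, \emph{A smoothly knotted two-sphere with infinite cyclic knot group}, preprint, December 2026.

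\bibitem{T1} C.~Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\bibitem{T2} C.~Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996), 845--918.

\bibitem{U} M.~Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006), Art. ID 49857.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{Z} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965), 471--495.

\bibitem{Pencils} \emph{Exotic symplectic $S^2\times S^2$ and $\cpk\#\cpkk$ via pencils}, preprint, arXiv:2612.33972.

\end{thebibliography}

\end{document}
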